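\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\T{{\mathcal T}}
\def\mf{{\rm mf}}
\def\dep{{\rm dp}}
\def\cl{{\rm cl}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\begin{document}

\centerline{\large\bf TIGHT BOUNDS FOR EXCLUDING SUBDIVISIONS}
\smallskip
\centerline{\large\bf OF BOUNDED DEGREE GRAPHS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $H$ be a graph with $h$ vertices and maximum degree $d$. Liu and Thomas proved that, relative to a large tangle and after the deletion of boundedly many vertices, a graph with no subdivision of $H$ has one of two structures. Either every vertex is cut off from the tangle by fewer than $d$ vertices, or the graph is nearly embedded in a surface in a way that is impossible for $H$. We prove that, for fixed $d$, it suffices to delete $O(h\log h)$ vertices in the first case, and that in the second the squares of the depths of the vortices can be made to sum to $O(h^2)$. Both bounds are best possible. For each individual $H$ we also determine the least possible depth, up to a constant factor and an additive term $O(d)$, in terms of the drawings of $H$.
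\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. Grohe and Marx \cite{gm} extended the excluded minor theorem of Robertson and Seymour to graphs with no subdivision of a fixed graph $H$. Dvo\v r\'ak \cite{d} made the structure reflect the embeddings of $H$, and Liu and Thomas made it reflect the maximum degree of $H$ as well.

Call a vertex {\em big} if its degree is at least four. If $H$ can be drawn in a surface $\Sigma$, let $\mf(H,\Sigma)$ be the least number of regions, in any such drawing, that together are incident with all big vertices. A vertex $v$ is {\em $d$-free} in a tangle $\T$ if no $(A,B)\in\T$ of order less than $d$ has $v\in V(A)-V(B)$. The other terms are defined in Section~\ref{s2}.

\begin{theorem}[{\cite[Theorem 1.3]{lt}}]\label{old}
For all $d\ge4$ and $h\ge1$ there are $\theta,\kappa,\rho,\xi,g$ with the following property. Let $H$ have $h$ vertices and maximum degree $d$, let $G$ have no $H$-subdivision, and let $\T$ be a tangle in $G$ of order at least $\theta$. Then for some $Z\subseteq V(G)$ with $|Z|\le\xi$, either
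\begin{enumerate}
\item no vertex is $d$-free in $\T-Z$, or
\item $G-Z$ has a $(\T-Z)$-central segregation into cells and at most $\kappa$ $\rho$-vortices, properly arranged in a surface $\Sigma$ of Euler genus at most $g$, such that
\begin{enumerate}
\item $H$ cannot be drawn in $\Sigma$, or
\item $H$ can be drawn in $\Sigma$, $\mf(H,\Sigma)\ge2$, and the vertices that are $d$-free in $\T-Z$ lie in the interiors of at most $\mf(H,\Sigma)-1$ vortices.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{lt} gives no explicit bound on $\xi$ or $\rho$, except that $|Z|\le(dh+1)^{d+1}$ when $\T$ controls a large complete minor. Gorsky, Seweryn and Wiederrecht \cite{gsw}, improving on \cite{ktw}, proved the excluded minor theorem with polynomial bounds and quadratically many vortices. This gives polynomial bounds for the theorem of Grohe and Marx; see also \cite{ew}. A recent preprint \cite{chrom} uses a deleted set of linear size in a qualitatively weaker structure theorem. These results do not give the conclusions of Theorem~\ref{old} about $d$-free vertices.

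Our aim is to find the true orders of magnitude. A {\em diagram} is a drawing with finitely many transversal crossings allowed, each of two pieces of edges. Its {\em sites} are its crossings and big vertices. A {\em tether} is an arc from a point off the diagram to a site that otherwise meets the diagram only by crossing edges, away from vertices and crossings. Its {\em length} is the number of times it does so. We define three parameters.
\begin{itemize}
\item $\dep(H,\Sigma)$ is the least $k$ such that $H$ has a drawing in $\Sigma$ in which some point has tethers of length at most $k$ to all big vertices.
\item $\dep_0(H)$ is the least $k\ge0$ such that $H$ has a diagram in a closed disk, with all big vertices on the boundary, in which some boundary point has tethers of length at most $k$ to all crossings.
\item $\dep(H)$ is the maximum of $\dep_0(H)$ and the numbers $\dep(H,\Sigma)$, over all $\Sigma$ in which $H$ can be drawn.
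\end{itemize}
We have $\dep(H)\le|E(H)|$. For $\dep(H,\Sigma)$, use shortest paths in the dual. For $\dep_0(H)$, draw the edges as straight chords of a smaller circle, with the ends that belong to each vertex consecutive, and use straight tethers inside that circle. But $\dep(H)$ can be much smaller. It is at most $12$ for any disjoint union of octahedra.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that Theorem~\ref{old} holds with the following additions.
\begin{enumerate}
\item In the first outcome, $|Z|\le c\,d^6h\log(dh)$.
\item In the second outcome, $\Sigma$ has Euler genus at most $dh$, and there are positive integers $\rho_i$ such that the $i$-th vortex is a $\rho_i$-vortex,
$$\rho_i\le14\,\dep(H)+2d+38\qquad\hbox{and}\qquad\sum_i\rho_i^2\le c\,(dh)^2.$$
\end{enumerate}
In particular, one can take $\rho=O(dh)$ and $\kappa=O(d^2h^2)$.
\end{theorem}

The genus bound is an observation of Dvo\v r\'ak \cite{d}. Each lower bound in the next theorem holds however large the other constants are.

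\begin{theorem}\label{lower}
Fix $d\ge4$.
\begin{enumerate}
\item For every $H$ of maximum degree $d$, if the conclusion of Theorem~\ref{old} holds for $H$ with some $\theta,\kappa,\rho,\xi,g$, then $\rho\ge(\dep(H)-7)/6$.
\item There are graphs $H$ that require $\rho=\Omega(h)$, $g=\Omega(h)$ and $\kappa=\Omega(h^2)$.
\item There are outerplanar graphs $H$ for which the second outcome is impossible and the first requires $|Z|=\Omega(h\log h)$.
\end{enumerate}
\end{theorem}

We obtain no explicit bound on $\theta$, or on $|Z|$ in the second outcome, and we have not optimized the factor $d^6$. In the case that Liu and Thomas need for well-quasi-ordering \cite[Corollary 1.4]{lt}, the order of $\xi$ is now determined.

\begin{corollary}
Fix $d\ge4$. If $H$ has a planar drawing with all big vertices incident with one region, then the first outcome of Theorem~\ref{old} holds with $|Z|=O(h\log h)$. This bound is best possible for the class of such graphs.
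\end{corollary}

\begin{proof}
Here $\mf(H,\Sigma)=1$ for all $\Sigma$. Apply Theorems~\ref{main} and \ref{lower}.
\end{proof}

Section~\ref{s2} collects definitions. In Section~\ref{s3} we find many spiders and sort their legs. In Section~\ref{s4} we identify the two obstructions to making a vortex shallow. Section~\ref{s5} shows how to connect subgraphs of vortices through the surface. Theorems~\ref{main} and \ref{lower} are proved in Sections~\ref{s6} and \ref{s7}.

\section{Tangles and societies}\label{s2}

A {\em separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$. Its {\em order} is $|V(A\cap B)|$. A {\em tangle} $\T$ of order $\theta$ consists of one of $(A,B)$ and $(B,A)$ for each separation of order less than $\theta$, chosen so that no three first terms have union $G$ and no first term contains all vertices. For $|Z|<\theta$, deleting $Z$ from those $(A,B)\in\T$ with $Z\subseteq V(A\cap B)$ gives a tangle $\T-Z$ of order $\theta-|Z|$ in $G-Z$.

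The {\em rank} $r(X)$ of $X\subseteq V(G)$ is the least order of $(A,B)\in\T$ with $X\subseteq V(A)$, or $\theta$ if there is none. This is the rank function of a matroid \cite[X, Section 12]{rs}. Its independent sets are called {\em free}, and we write $\cl$ for its closure. Let $\partial X$ be the set of vertices of $X$ with a neighbor outside $X$. If $r(X)<\theta$, then $r(X)\le|\partial X|$. If also $X=\cl(X)$, then equality holds and $\partial X$ is free. The tangle {\em controls} a $K_t$-minor if all its branch sets have rank at least $t$.

A {\em society} $(S,\Omega)$ is a graph $S$ with a cyclic order $\Omega$ on a set $\bar\Omega\subseteq V(S)$ of {\em nodes}. Its {\em interior} is $V(S)-\bar\Omega$. It is a {\em cell} if $|\bar\Omega|\le3$. It is a {\em $\rho$-vortex}, or has {\em depth} at most $\rho$, if no two complementary intervals of $\Omega$ are joined by $\rho+1$ disjoint paths.

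A {\em segregation} of $G$ is a set of edge-disjoint societies with union $G$, any two of which meet only in common nodes. It is {\em $\T$-central} if no member includes $B$ for any $(A,B)\in\T$ of order at most $\theta/2$. An {\em arrangement} in a surface represents the nodes by distinct points and each member by a closed disk with its nodes on the boundary in order, so that disks meet only in common nodes. It is {\em proper} if members with more than three nodes have disjoint disks. Its {\em skeleton} is the graph on the nodes in which every two nodes of a cell are joined along the boundary of that cell's disk. Members designated as vortices contribute no edges.

\begin{lemma}[{\cite[IX, (8.1)]{rs}}]\label{bags}
A $\rho$-vortex with nodes $x_1,\dots,x_n$ in order has a path-decomposition $W_1,\dots,W_n$ with $x_j\in W_j$ and $|W_j\cap W_{j+1}|\le\rho$ for all $j$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 6.4]{lt}}]\label{central}
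Let $\T$ have order at least $2\rho+2$. A segregation into $\rho$-vortices is $\T$-central provided that no member includes $B$ for any $(A,B)\in\T$ of order at most $2\rho+1$.
\end{lemma}

A {\em $d$-star} is a set consisting of a vertex and $d-1$ of its neighbors.

\begin{lemma}[{\cite[Lemma 3.2]{lt}}]\label{clique}
If $\T$ controls a $K_{\lfloor3dh/2\rfloor}$-minor and there are $h$ disjoint $d$-stars with free union, then $G$ has a subdivision of every graph with $h$ vertices and maximum degree at most $d$.
\end{lemma}

\section{Finding and sorting spiders}\label{s3}

From now on $d\ge4$. The first lemma replaces the bound $(dn+1)^{d+1}$ of \cite[Theorem 3.4]{lt}, which comes from Marx and Wollan \cite{mw}, by one that is linear in $n$.

\begin{lemma}\label{stars}
Let $\T$ have order at least $3d^3n$. Then either there are $n$ disjoint $d$-stars with free union, or there is a set $Z$ with $|Z|\le2d^3n$ such that no vertex is $d$-free in $\T-Z$.
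\end{lemma}

\begin{proof}
Suppose that the first statement fails. Let $F_0$ be the closure of the union of a maximal family of disjoint $d$-stars with free union, and let $k=r(F_0)\le d(n-1)$. For $v\notin F_0$ we have $r(F_0\cup N[v])\le k+d-1$, since otherwise $v$ extends to a $d$-star that is independent over $F_0$.

Put $Y_0=F_0$. As long as some vertex $v_j$ is $d$-free in $\T-\partial Y_{j-1}$, put $F_j=\cl(F_0\cup N[v_j])$ and $Y_j=\cl(Y_{j-1}\cup F_j)$. Then $v_j\notin Y_{j-1}$ and $r(Y_j)\le k+j(d-1)$. If this stops at some $j\le(2k+2)(d-1)$, then $Z=\partial Y_j$ is as desired. So suppose that it runs for that many steps.

The vertices $v_j$ are independent over $F_0$. Hence $F_j$ contains at most $d-2$ of them besides $v_j$, all with smaller index. Greedy coloring gives a set $J$ of $2k+2$ indices with $v_i\notin F_j$ for distinct $i,j\in J$. Consider only the sets $F_j$ with $j\in J$. Let $L_t$ be the set of vertices in at least $t$ of them, and let $S_t$ consist of the vertices of $L_t$ that lie in fewer than $t$ of the sets $F_j-\partial F_j$. For $1\le t\le|J|$ we have $\partial L_t\subseteq S_t$ and $F_0\subseteq L_t\subseteq Y_{\max J}$, so $|S_t|\ge k$. Since $\sum_t|S_t|=\sum_{j\in J}|\partial F_j|$,
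$$|S_1|+|S_2|\le|J|(k+d-1)-(|J|-2)k<d|J|.$$

Let $P_j$ be the set of vertices of $F_j-\partial F_j$ that lie in no other $F_i$ with $i\in J$, and let $U_j$ be the set of its neighbors outside $P_j\cup Y_{j-1}$. Then $U_j$ cuts off $P_j-Y_{j-1}$ in $\T-\partial Y_{j-1}$. As $v_j\in P_j-Y_{j-1}$, we get $|U_j|\ge d$. The sets $U_j\subseteq F_j-Y_{j-1}$ are disjoint. A vertex of $U_j$ lies in no $F_i-\partial F_i$ with $i\ne j$, and it lies in some $\partial F_i$ because it is not in $P_j$. So it belongs to $S_1\cup S_2$, contrary to the inequality above.
\end{proof}

The next lemma moves a free set past a deleted set that may be much larger. Related arguments appear in \cite{msw}.

\begin{lemma}\label{push}
Let $R$ be free in a tangle $\T$ of order greater than $2|R|+|Z|$. Then there is $(A_0,B_0)\in\T-Z$ of order $|R|$ such that $R'=V(A_0\cap B_0)$ is free in $\T-Z$, and $G$ has $|R'|$ disjoint paths from $R$ to $R'$ that meet $B_0$ only in their last vertices.
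\end{lemma}

\begin{proof}
Choose $(A_0,B_0)$ with all these properties except the one on its order, and with $V(A_0)$ maximal. The separation with $A_0$ null is a candidate. Suppose that $|R'|<|R|$. The set $V(B_0)$ has rank at least $|R|$ in $\T$, since its complement has rank at most $|R|+|Z|$. So there are $|R|$ disjoint paths from $R$ to $V(B_0)$. By the augmenting path form of Menger's theorem, there are $|R'|+1$ of them that meet $B_0$ only in their last vertices, and these are the vertices of $R'$ and one more vertex $u$.

Let $Y$ be the closure of $V(A_0)\cup\{u\}$ in $\T-Z$. By Menger's theorem, $B_0$ has $|\partial Y|$ disjoint paths from $R'\cup\{u\}$ to $\partial Y$ within $Y$. Appending these shows that the separation given by $Y$ is a better choice.
\end{proof}

A {\em spider} is a subdivision of $K_{1,d}$, and its {\em head} is its vertex of degree $d$. A {\em pattern} is a disjoint union of paths and spiders whose leaves are distinct points of a line. Disjoint patterns form a {\em row} if their leaves lie in disjoint intervals. Take a strip between this line and a parallel line, and add disjoint arcs in the strip, each joining a leaf to another leaf or to the second line. If the result contains a subdivision of a pattern $P$, with its leaves in order on the second line, then we say that the original pattern {\em yields} $P$.

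\begin{lemma}\label{sort}
There is an absolute constant $c_0$ such that every pattern of $n=\lceil c_0d^3h\log(dh)\rceil$ spiders yields a row of $h$ spiders.
\end{lemma}

\begin{proof}
Divide the leaves into $N=\lceil n/(8d)\rceil$ blocks of at most $8d^2$ consecutive leaves. Let $\ell=\lceil2\log_2N\rceil+2$. We build the new spiders one at a time, each using at most $d(\ell+1)$ blocks not used before. At each stage, at most $8d^3h(\ell+1)\le n/2$ spiders have a leaf in a used block. So more than $2(d-1)N$ spiders do not.

We process these as in the greedy construction of spanners \cite{span}, starting with edgeless graphs $Q_2,\dots,Q_d$ on the set of blocks. Let the current spider have its leaves in blocks $b_1,\dots,b_d$. If for some $j$ the distance from $b_1$ to $b_j$ in $Q_j$ exceeds $\ell$, then for one such $j$ add the edge $b_1b_j$ to $Q_j$. This edge represents the path of the spider between those two leaves. Each $Q_j$ has girth greater than $\ell$, and therefore fewer than $2N$ edges. So we reach a spider $S$ for which every $Q_j$ has a path of length at most $\ell$ from $b_j$ to $b_1$.

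Direct these paths towards $b_1$. Their edges represent directed paths in distinct spiders. Call the first vertices of those paths {\em departures}. Call their last vertices, and the leaves of $S$, {\em arrivals}. In $b_1$ there are $d$ more arrivals than departures, and in every other block the numbers are equal. In each block, repeatedly join by an arc an arrival and a departure that are consecutive among those not yet joined. Join the remaining $d$ arrivals in $b_1$ to the second line. The arcs can be drawn disjointly, and they extend the legs of $S$ to the second line, all opposite $b_1$.
\end{proof}

\section{Flattening vortices}\label{s4}

In this section the nodes of a society $(S,\Omega)$ are numbered $x_1,\dots,x_n$ in order, and $X$ is a subset of its interior. A pattern {\em in} $S$ is a subgraph of $S$ that is a pattern, meets $\bar\Omega$ exactly in its leaves, and has all its heads in $X$.

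A {\em $k$-twist}, for $k\ge2$, is a pattern of $k$ paths in which all left ends precede all right ends, and the last left end and the first right end belong to different paths. It contains an $\ell$-twist for every $2\le\ell\le k$. A {\em cross} is a $2$-twist. A {\em $b$-covered} spider or cross is a spider or cross together with $b$ nested paths, each of which has one end before and one end after all leaves of that spider or cross.

\begin{lemma}\label{twists}
For $0\le b\le k-2$, a row of $k!$ $k$-twists yields a $b$-covered cross.
\end{lemma}

\begin{proof}
Run $b+2$ parallel wires along the strip, numbered starting from the first line. At each twist we may do nothing, or we may lead the first $\ell$ wires through an $\ell$-twist contained in it, where $2\le\ell\le b+2$. This applies a permutation $\pi_\ell$ of $\{1,\dots,\ell\}$ that moves $\ell$. By induction on $\ell$, the permutations $\pi_2,\dots,\pi_\ell$ generate the symmetric group on $\{1,\dots,\ell\}$. Hence the set of attainable permutations grows at every twist until it contains all of them. Choose the transposition of the last two wires, and lead both ends of every wire to the second line.
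\end{proof}

The next lemma adapts the way in which Thilikos and Wiederrecht \cite{tw} remove crosses from a vortex.

\begin{lemma}\label{hit}
A $\rho$-vortex has either a row of $M$ $k$-twists, or a set of at most $M(2\rho+1)$ vertices meeting all $k$-twists. The same holds for $b$-covered spiders.
\end{lemma}

\begin{proof}
Take bags $W_j$ from Lemma~\ref{bags}. For an interval $I$, let $S_I$ be induced by the vertices that occur only in bags with index in $I$. Call $I$ {\em bad} if $S_I$ contains a pattern of the given kind. Any $M$ disjoint bad intervals give a row. If there are none, then a set $J$ of fewer than $M$ indices meets all bad intervals. For each $j\in J$ delete $x_j$ and $W_j\cap(W_{j-1}\cup W_{j+1})$. Each component of a surviving pattern lies in $S_I$ for a maximal interval $I$ disjoint from $J$. The intervals spanned by the leaves of its components overlap, so $I$ is the same for all components. Thus $I$ is bad, a contradiction.
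\end{proof}

A {\em rendition} of $(S,\Omega)$ is a segregation of $S$ arranged in a closed disk $\Delta$, in which the vertices of $\bar\Omega$ are nodes and lie on $\partial\Delta$ in order. A {\em transaction} is a pattern of paths between two disjoint intervals of the cyclic order $\Omega$. It is {\em crooked} if none of its paths has its two ends cyclically consecutive among all the ends. We use the following results of Robertson and Seymour \cite[IX]{rs}, in the form given by Kawarabayashi, Thomas and Wollan.

\begin{theorem}[\cite{ktw}]\label{crooked}
A society with no cross has a rendition consisting of cells. For $p\ge4$, a society with no crooked transaction of $p$ paths has a rendition consisting of cells and one $6p$-vortex.
\end{theorem}

\begin{theorem}\label{flat}
Let $k\ge3$, and suppose that $S$ has no $k$-twist. Then it has a rendition consisting of cells and one $12k$-vortex. If $S$ also has no $b$-covered spider, then it has a rendition consisting of cells and one $(12k+2b+2d+2)$-vortex whose interior contains the head of every spider in $S$.
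\end{theorem}

\begin{proof}
We may assume that $n\ge4$. Add four new nodes after $x_n$, and two new edges that form a cross on them. Suppose that the new society has a crooked transaction of $2k$ paths. In the linear order its ends fall into three consecutive groups, the middle one consisting of one end of each path. By symmetry we may assume that the first group has at least $k$ ends. The last end in the first group and the first end in the middle group belong to different paths. So the path of the latter end, together with the paths that have an end in the first group, forms a twist. A twist that uses a new edge has only two paths. Thus $S$ has a $k$-twist, a contradiction.

Apply Theorem~\ref{crooked} with $p=2k$. The two new edges cannot belong to different members, so they belong to the vortex $S_0$. Delete the new nodes. This proves the first statement. Moreover, the disk of $S_0$ touches the open arc of $\partial\Delta$ from $x_n$ to $x_1$, which we call the {\em gap}.

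By splitting cells we may assume that any two nodes of a cell are joined by a path in that cell with no other node. So each path of the skeleton has a {\em lift}, a connected subgraph of $S$ with the same nodes, and disjoint paths have disjoint lifts. Let $\Gamma$ be the skeleton together with the cycle $B=x_1\cdots x_nx_1$ drawn along $\partial\Delta$. Let $f_0$ be the region of $\Gamma$ containing the interior of the disk of $S_0$. Put $K=b+d$. Call a node {\em shallow} if some curve in $\Delta$ from $f_0$ to it meets $\Gamma$ only in nodes, and in at most $K$ of them, including itself.

Delete the shallow nodes not on $B$, and all edges not on $B$ that have a shallow end. Let $f$ be the resulting region that includes $f_0$. The regions of $\Gamma$ in $f$ are $f_0$ and the regions in $\Delta$ incident with shallow nodes. Let $C$ be the cycle in the boundary of $f$ that encloses $f$, and let $\Delta_1$ be the closed disk it bounds. Unite $V(C)$ and all members whose disks lie in $\Delta_1$ into one society $S_1$ with nodes $V(C)$. After shrinking the other disks slightly we have a rendition.

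Every vertex of $C$ is joined to $f_0$ by a curve in $\Delta_1$ through at most $K+1$ nodes that otherwise avoids the cells. So any two vertices of $C$ are joined by such a curve through at most $2K+2$ nodes that passes through the disk of $S_0$ at most once. A path of $S_1$ between the two sides of this curve either uses one of those nodes, or contains a path of $S_0$ between two fixed complementary intervals. Hence $S_1$ has depth at most $12k+2K+2$.

Suppose that the head $v$ of a spider is not in the interior of $S_1$. Since $d\ge4$, it is a node. It lies in a closed disk $\Pi$ bounded by a subpath $Q$ of $C-E(B)$ and a subpath of $B$ that avoids the gap, and $\Pi$ contains no shallow node. Let $x$ be an end of $Q$, and let $\Gamma'$ be the subgraph of the skeleton induced by the shallow nodes. Consider a curve in $\Delta$ from the gap to $x$ that meets $\Gamma'$ only in vertices. Until it has met $K$ of them, it stays in regions of $\Gamma$ all of whose nodes are shallow. So it meets at least $K$ of them. By the planar form of Menger's theorem, $\Gamma'$ has $K$ disjoint paths from vertices of $\bar\Omega$ before $x$ to vertices of $\bar\Omega$ after $x$, with no internal vertex in $\bar\Omega$. Each separates $\Pi$ from $f_0$. Number them $P_1,\dots,P_K$, starting with the one nearest to $\Pi$.

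Let $\Delta_2$ be the closed disk cut off by $P_d$ that includes $\Pi$. Let $S'$ be the union of the cells with at least two nodes in $\Delta_2$, with the nodes outside $\Delta_2$ deleted. Any set of fewer than $d$ vertices other than $v$ misses a leg of the spider and the lift of some $P_j$ with $j\le d$. Follow that leg until it ends or reaches a node of $P_j$, and in the latter case continue in the lift. This leads from $v$ to $\bar\Omega$ within $S'$. By Menger's theorem, $S'$ contains a spider with head $v$. The lifts of $P_{d+1},\dots,P_K$ are disjoint from $S'$, because a cell has at most three nodes. So $S$ has a $b$-covered spider, a contradiction.
\end{proof}

\section{Routing on surfaces}\label{s5}

\begin{theorem}[{\cite[Theorem 7]{d}, \cite[Theorem 6.6]{lt}}]\label{gmst}
For every complete graph $L$ there is $\kappa_0$ such that for every nondecreasing positive function $\phi$ there are $\theta,\xi,\rho_0$ as follows. If a tangle $\T$ in $G$ of order at least $\theta$ controls no $L$-minor, then there are $Z$ with $|Z|\le\xi$, an integer $p\le\rho_0$, and a maximal $(\T-Z)$-central segregation of $G-Z$ into cells and at most $\kappa_0$ $p$-vortices, properly arranged in a surface $\Sigma$ in which $L$ cannot be drawn. Its skeleton $\Gamma$ is a $2$-cell drawing and has a respectful tangle $\T'$ of order at least $\phi(p)$, conformal with $\T-Z$.
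\end{theorem}

We refer to \cite{lt} for the three new terms, and list the properties that we use. Maximality implies that in each cell, every node $x$ is joined to the other nodes by paths meeting only in $x$. So $\Gamma$ is a minor of $G-Z$ with each node in its own branch set. Conformality means that the tangle induced by $\T'$ through this minor is included in $\T-Z$.

A respectful tangle $\T'$ of order $\theta'$ in a $2$-cell drawing defines a metric $\mu$ on the {\em atoms}, that is, the vertices, edges and regions. A {\em $t$-zone} around a vertex $y$ is an open disk that contains $y$, is bounded by a cycle, and has all atoms of its closure within distance $t$ of $y$. The following facts are from \cite[XI, XII]{rs} and \cite[Section 5]{lt}, except for (M3), which is established in the proof of \cite[Lemma 6.1]{lt}, up to and including Claim 2.
\begin{itemize}
\item[(M1)] A region has distance at most one from each incident vertex. Every vertex has distance at least $\theta'-2$ from some vertex.
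\item[(M2)] If $(A,B)\in\T'$, then the ends of any path in $A-V(B)$ have distance at most the order of $(A,B)$.
\item[(M3)] In Theorem~\ref{gmst}, if $\theta'\ge4t+59$, then around each node $y$ there is a $(t+7)$-zone $\Lambda(y,t)$ containing all atoms within distance $t$ of $y$. The members with disks in its closure form a society, with the vertices of the bounding cycle as nodes, whose depth is bounded in terms of $t,\kappa_0,p$.
\item[(M4)] If $\theta'\ge4t+3$, then deleting everything in a $t$-zone leaves a $2$-cell drawing with a respectful tangle of order $\theta'-4t-2$. Distances do not increase, and they decrease by at most $4t+2$.
\item[(M5)] Take disjoint closed disks that meet the drawing only in vertices on their boundaries, called terminals. Suppose that the terminals of each disk form a free set. Suppose also that $\theta'$ and the distances between the regions of different disks are at least a constant $\theta_0$, which depends only on $\Sigma$ and the numbers of disks and terminals. If a partition of the terminals is realized by disjoint trees in $\Sigma$ that meet the disks only in terminals, then it is realized by disjoint connected subgraphs of the drawing.
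\end{itemize}

An {\em $(s,q)$-railed annulus} consists of disjoint concentric cycles $C_1,\dots,C_s$ and $q$ disjoint paths from $C_1$ to $C_s$, the {\em rails}, each of which meets each cycle in a path. The next theorem is due to Golovach, Stamoulis and Thilikos.

\begin{theorem}[\cite{gst}]\label{comb}
For every $z$ there is $q$ such that the following holds for all sufficiently large $s=2e-1$. Let a graph be the union of a graph drawn in a closed annulus and two disjoint graphs, one attached along each boundary component. Suppose that the annulus contains an $(s,q)$-railed annulus and is bounded by $C_1$ and $C_s$. Then any set of at most $z$ disjoint paths with no end in the annulus can be replaced by disjoint paths with the same pairs of ends that, between $C_{e-1}$ and $C_{e+1}$, use only the rails.
\end{theorem}

The following lemma is standard.

\begin{lemma}\label{rails}
If a graph drawn in an annulus has $s$ disjoint cycles around the hole and $q$ disjoint paths from the innermost to the outermost, then it has an $(s,q)$-railed annulus around the hole.
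\end{lemma}

\begin{proof}
Choose the cycles $C_1,\dots,C_s$, numbered outwards, and the paths so that their union has as few edges as possible, and so that the paths meet $C_1\cup C_s$ only in their ends. No path leaves a cycle and returns to it without meeting another, since rerouting the cycle would save an edge. So a path that leaves $C_j$ outwards and returns must also leave $C_{j+1}$ inwards and return.

It therefore suffices to exclude subpaths $Q$ that leave some $C_j$ inwards and return. Take one with $j$ maximum, and let $Q'$ be the arc of $C_j$ that bounds a disk with $Q$. Rerouting along $Q'$ would save an edge, so another path meets $Q'$. That path cannot cross $Q$. Hence it leaves $C_j$ outwards and returns, contrary to the maximality of $j$.
\end{proof}

In the next theorem, ranks and $d$-free vertices refer to $\T-Z$.

\begin{theorem}\label{route}
For every complete graph $L$, all $d,h,z$ and every function $\psi$, there are $\theta,\xi$ as follows. Let $\T$ be a tangle in $G$ of order at least $\theta$ that controls no $L$-minor, and let $R$ be free in $\T$ with $|R|\le z$. Then there are $Z$ with $|Z|\le\xi$, a separation $(A_0,B_0)$ and a set $R'$ as in Lemma~\ref{push}, an integer $\rho\le\xi$, and a segregation of $G-Z$ arranged in a surface $\Sigma$. It consists of cells and at most $\rho$ $\rho$-vortices $S_i$ with disjoint disks $\Delta_i$. There are sets $X_i$ of $d$-free vertices in the interior of $S_i$ such that the following hold.
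\begin{itemize}
\item[\rm(P1)] $R'$ lies in the interiors of the vortices. Either every $d$-free vertex lies in some $X_i$, or at least $h$ of the sets $X_i$ are nonempty.
\item[\rm(P2)] For each member $S$, the set of vertices outside $S\cup\bigcup_iS_i$ has rank greater than $\psi(\rho)$.
\item[\rm(P3)] Call a path in $S_i$ from $R'$ to $\bar\Omega_i$ with no other node a {\em tail}. Let $F$ be a disjoint union of tails and of patterns in the societies $S_i$ with heads in $X_i$, with at most $z$ leaves in all. Let $K$ be a graph of maximum degree at most three drawn in $\Sigma$, with $|V(K)|+|E(K)|\le z$. Suppose that $K$ meets the disks $\Delta_i$ exactly in the nodes in $F$, and that these are pairwise nonadjacent and of degree one in $K$. Suppress the vertices of $F$ that have degree two in $F\cup K$. Then $G-Z$ contains a subdivision of the resulting graph in which the first vertex of each tail represents itself and each edge is represented by a path of rank greater than $z$.
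\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{gmst} and then Lemma~\ref{push}. We choose $\phi$ so that the order $\theta'$ of $\T'$ is large compared with all numbers below. This is possible because they are bounded in terms of $L,h,z,\psi$ and $p$.

\claim1 A path of $\Gamma$ whose ends have distance greater than $k(k+5)$ has rank greater than $k$.

\smallskip\noindent{\bf Proof.} Suppose that its vertices lie in $V(A)$ for some $(A,B)\in\T-Z$ of order at most $k$. The vertices of $\Gamma$ whose branch sets meet $A$, and those whose branch sets meet $B$, give a separation of $\Gamma$ of order at most $k$. By conformality it belongs to $\T'$. Deleting its separator splits the path into at most $k+1$ pieces. By (M1) and (M2), the ends have distance at most $k(k+1)+4k$. $\Box$

\claim2 If $t\ge q+3$ and $t'\ge t+7$, then the closed annulus between $\partial\Lambda(y,t)$ and $\partial\Lambda(y,t')$ contains $q$ disjoint paths joining these cycles.

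\smallskip\noindent{\bf Proof.} Otherwise fewer than $q$ vertices of the annulus separate its two sides in $\Gamma$. Take a minimal path from $y$ to a vertex at distance at least $q$ from $y$, and a similar path from a vertex at distance at least $\theta'-2$ from $y$. They avoid the annulus and lie on opposite sides of it. By (M2), neither orientation of the separation is in $\T'$. $\Box$

\medskip
{\em Choosing the vortices.} Take $q$ and $s=2e-1$ from Theorem~\ref{comb}, with $s\ge2q+3$. Let $N=2\kappa_0+4z+h$. Let $\theta_0$ serve in (M5) for up to $N$ disks and $Nq$ terminals, in every surface in which $L$ cannot be drawn. For $\lambda\ge0$ put
$$t_j=\lambda+q+4+7j,\qquad t=t_{s+2},\qquad\ell=N(4t+2),\qquad t'=t+\ell+q,$$
and $\sigma(\lambda)=2t'+15+\theta_0+z(z+5)$. To {\em thin} a pair $(Y,\lambda)$, where $Y$ is a set of nodes, repeat the following step: if two vertices of $Y$ have distance less than $\sigma(\lambda)$, discard one and replace $\lambda$ by $\lambda+\sigma(\lambda)$. Whatever was within distance $\lambda$ of $Y$ remains so.

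Start with $\lambda=0$, and let $Y$ contain a node of each vortex that has one. For each vertex of $R'$, add a node of a member containing it. Such a node exists because $R'$ is free and the segregation is central. Thin $(Y,\lambda)$. If there are $\kappa_0+z+h$ $d$-free nodes pairwise at distance at least $2\sigma(\lambda)$, then $h$ of them have distance at least $\sigma(\lambda)$ from $Y$, and we add these to $Y$. Otherwise add a maximal set of such nodes, replace $\lambda$ by $2\sigma(\lambda)$, and thin again. In this case all $d$-free nodes end up within distance $\lambda$ of $Y$. In both cases $\lambda$ is bounded. By (M1) we can choose $2z$ further {\em auxiliary} nodes so that all the chosen nodes, at most $N$ in number, are pairwise at distance at least $\sigma(\lambda)$.

For $y_i\in Y$ let $\Delta_i$ be the closure of $\Lambda(y_i,t_{s+1})$, and let $S_i$ be its society from (M3). The members outside these disks are cells, and we shrink their disks slightly. Let $\rho$ bound the number and the depths of the $S_i$. Call the society of $\Lambda(y_i,t_0)$ the {\em core} of $S_i$. Let $X_i$ consist of the $d$-free vertices of the original members that have a node within distance $\lambda$ of $y_i$. The cores contain $R'$ and all edges incident with the sets $X_i$. No interior vertex of a cell is $d$-free, so (P1) holds.

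The nodes in $S\cup\bigcup_iS_i$ lie in $N+1$ balls of radius $t$. A path of $\Gamma$ whose ends have distance at least $\theta'-2$ has a subpath that avoids these balls and whose ends have distance greater than $\psi(\rho)(\psi(\rho)+5)$. So (P2) follows from Claim 1.

\medskip
{\em Routing.} For each chosen node $y$, Claim 2 and Lemma~\ref{rails} give an $(s,q)$-railed annulus between $\partial\Lambda(y,t_1)$ and $\partial\Lambda(y,t_s)$. Its middle cycle $C_e$ bounds a $t$-zone $\Lambda_y$. Call the first vertex of each rail on $C_e$, counted from the inside, a {\em port}. Let $\Gamma'$ be obtained by clearing all the zones $\Lambda_y$. By (M4), distances decrease by at most $\ell$.

The $q$ ports of $y$ form a free set in $\Gamma'$. Indeed, suppose that they lie in $A$ for a separation $(A,B)$ of order less than $q$ in its tangle. By Claim 2, $\Gamma'$ has $q$ disjoint paths from $C_e$ to $\partial\Lambda(y,t')$. One of these paths, one of the cycles outside $C_e$, and the outer part of one rail avoid $V(A\cap B)$. Their union is connected, and so lies in $A-V(B)$. But the ends of the path have distance greater than $t'-t-\ell=q$, contrary to (M2).

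Now let $F$ and $K$ be as in (P3). By adding pendant edges we may assume that $K$ has no isolated vertices. Replace each passage of $F$ through an original cell outside the cores by the corresponding edge of $\Gamma$. In each $\Delta_i$, delete the heads and apply Theorem~\ref{comb} to the core together with the skeleton edges of the other cells. After restoring the heads, we may assume that $F$ leaves $\Lambda_{y_i}$ only along rails, at ports.

In each auxiliary zone, join two ports by a path along their rails and $C_1$. Move $K$ by an isotopy fixing the disks $\Delta_i$ so that each edge runs along two of these paths, and $K$ otherwise avoids the closed auxiliary zones. The part of $F\cup K$ outside the zones $\Lambda_y$ is now a forest drawn in $\Sigma$. Each of its components contains at most one vertex of $K-V(F)$, and is attached to the rest at one, two or three ports. By (M5), we can replace these components by disjoint trees of $\Gamma'$ on the same ports.

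The resulting subdivision does not use all three edges of any cell, because each of its cycles passes through two auxiliary zones. So by maximality its skeleton edges can be replaced by paths in their cells. Each of its edges is represented by a path that runs in $\Gamma$ between two auxiliary zones, and Claim 1 gives the bound on the rank.
\end{proof}

\section{Excluding a subdivision}\label{s6}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $m=|E(H)|\le dh/2$ and $t=\lfloor3dh/2\rfloor$, and take $n$ from Lemma~\ref{sort}. By Lemma~\ref{stars}, either the first outcome holds with $|Z|\le2d^3n$, or there are $n$ disjoint $d$-stars whose union $R$ is free. Assume the latter. By Lemma~\ref{clique}, $\T$ controls no $K_t$-minor.

Choose $z$ and $M$ large in terms of $d$ and $h$, as required below. Apply Theorem~\ref{route} with $L=K_t$ and
$$\psi(x)=2xM(2x+1)+2(14m+2d+38)+1+z.$$
Number the nodes of each $S_i$ in order. Call a kind of pattern {\em frequent} in $S_i$ if $S_i$ has a row of $M$ of them. Let $k_i$ be the largest $k\le m+2$ for which $k$-twists are frequent, or $1$ if there is none. Let $b_i$ be the largest $b\le m$ for which $b$-covered spiders are frequent, or $-1$ if there is none.

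Menger's theorem and (P2) give two facts. First, there are $|R'|$ disjoint tails. Second, if $|Z'|\le2\rho M(2\rho+1)$, then every vertex of $X_i$ that is $d$-free in $\T-Z-Z'$ is the head of a spider in $S_i-Z'$.

We shall consider diagrams in $\Sigma$ in which every site has a tether to one of a set of points, called {\em anchors}. The tethers can be made disjoint except at the anchors without increasing their maximum length. To do so, take a breadth-first search forest in the dual, rooted at the regions of the anchors, draw it with the sites as leaves, and replace its paths from roots to sites by parallel arcs. In all the diagrams below, the numbers of edges and crossings are bounded in terms of $d$ and $h$.

\claim1 Given a diagram with disjoint tethers, $G$ contains a subdivision of its graph in each of the following cases.
\begin{itemize}
\item[(A)] The anchors can be assigned to distinct vortices so that an anchor assigned to $S_i$ has only tethers to crossings, of length at most $k_i-2$; or has only tethers to vertices, of length at most $b_i$; or has a single tether, of length zero to a vertex, and $X_i\ne\emptyset$.
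\item[(B)] There is one anchor. Its tethers to vertices have length zero and are consecutive around it. For some $i$, its tethers to crossings, if any, have length at most $k_i-2$.
\end{itemize}
In case (A), every edge is represented by a path of rank greater than $z$ in $\T-Z$.

\smallskip\noindent{\bf Proof.} A thin neighborhood of the tethers at an anchor is a disk. Inside it, the diagram is a row of covered crosses and covered spiders, possibly with fewer than $d$ legs. Each is covered by as many paths as the length of its tether. Outside these disks, the diagram has no crossings and has maximum degree at most three.

In case (A), Lemma~\ref{twists} and the definitions of $k_i$ and $b_i$ show that each assigned vortex has a pattern that yields the required row, in either direction, in a collar around $\Delta_i$. A homeomorphism of $\Sigma$ takes the disks of the anchors to these collared disks. Let $K$ consist of the arcs in the collars and the rest of the diagram, with edges subdivided and pendant edges added at unused leaves as necessary. Its size is bounded in terms of $d$ and $h$, so (P3) applies.

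In case (B), if there are crossings, take a row of $M$ $k_i$-twists in $S_i$. Choose $|R'|$ disjoint tails with as few edges outside these twists as possible. If a tail meets a path of a twist, then an end of that path is the end of a tail. For otherwise we could reroute the tail that comes nearest to one end of the path. Since $M$ is large, some interval of nodes contains the ends of as many twists as we need and no end of a tail. These twists are disjoint from the tails.

Join all the disks $\Delta_j$ into one disk by thin bands, attached away from this interval and from the ends of the tails. The $d$-stars, the paths from $R$ to $R'$ and the tails define an abstract pattern of $n$ spiders with leaves on this disk, outside the interval. By Lemmas~\ref{sort} and \ref{twists}, these spiders and the twists yield the required row. Define $K$ as before, and apply (P3) to the tails and twists. In the resulting subdivision the vertices of $R'$ have degree one, and no edge is represented by a path within $V(A_0)$, since $z\ge|R'|$. So the subdivision avoids $V(A_0)-R'$. We may therefore add the paths from $R$ to $R'$ and the edges of the $d$-stars. $\Box$

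\claim2 $k_i\le\dep_0(H)+1$ for all $i$.

\smallskip\noindent{\bf Proof.} Place a disk with a diagram that attains $\dep_0(H)$ in $\Sigma$, and join its distinguished boundary point to the big vertices by tethers outside the disk. If $k_i\ge\dep_0(H)+2$, then (B) gives an $H$-subdivision. $\Box$

\claim3 The sum of $k_i^2$ over all $i$ with $k_i\ge2$ is less than $64t^2$.

\smallskip\noindent{\bf Proof.} Let $s$ be the power of two with $t\le s<2t$. Draw $s$ horizontal and $s$ vertical lines through the centers of the unit squares of an $s\times s$ square. Close to each crossing, join the two lines by a very short edge. This is a diagram of a graph of maximum degree three with a $K_s$-minor.

Let $a_i$ be the largest power of two with $2a_i\le k_i$, so that $k_i/4<a_i\le s$. If the claim fails, then $\sum a_i^2\ge s^2$. Placing squares of side $a_i$ in decreasing order, each on the grid of its own side length, we tile the $s\times s$ square with some of them. In the tile of side $a_i$, a generic point near a corner has straight tethers of length at most $2(a_i-1)\le k_i-2$ to all crossings, and the short edges can be drawn to avoid them. By (A), there is a $K_t$-minor whose branch sets have rank greater than $z\ge t$ in $\T-Z$, and hence in $\T$. So $\T$ controls it, a contradiction. $\Box$

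\claim4 If $H$ can be drawn in $\Sigma$, then $\mf(H,\Sigma)\ge2$, every vertex that is $d$-free in $\T-Z$ lies in some $X_i$, and fewer than $\mf(H,\Sigma)$ of the $b_i$ are nonnegative. Moreover, $b_i<\dep(H,\Sigma)$ for all $i$, and the squares of the nonnegative $b_i$ sum to less than $7m^2$.

\smallskip\noindent{\bf Proof.} The first statement follows from (B). For the second, use (P1), and (A) with one anchor beside each big vertex. For the third, use (A) with one anchor in each of $\mf(H,\Sigma)$ regions. For the fourth, use (A) with a drawing that attains $\dep(H,\Sigma)$.

The dual of a drawing of $H$ has a walk of length at most $2m$ through all regions. Cutting it into $j$ nearly equal parts gives $j$ anchors with tethers of length at most $\lceil2m/j\rceil$. By (A), the $j$-th largest $b_i$ is less than $2m/j$. The last statement follows by summing. $\Box$

\medskip
If $H$ cannot be drawn in $\Sigma$, then we now redefine $X_i=\emptyset$ and $b_i=-1$ for all $i$. In either case, neither $(k_i+1)$-twists nor $(b_i+1)$-covered spiders are frequent in $S_i$. By Lemma~\ref{hit}, a set $Z'$ of at most $2\rho M(2\rho+1)$ vertices meets all of them. Delete $Z'$, and replace each $S_i-Z'$ by a rendition in $\Delta_i$, as follows.
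\begin{itemize}
\item If $b_i=-1$ and $k_i=1$, then there is no cross, and Theorem~\ref{crooked} gives a rendition consisting of cells.
\item If $b_i=-1$ and $k_i\ge2$, then Theorem~\ref{flat} gives one vortex, with $\rho_i=12(k_i+1)$.
\item If $b_i\ge0$, then Theorem~\ref{flat} gives one vortex whose interior contains the heads of all spiders, with $\rho_i=12\max\{k_i+1,3\}+2(b_i+1)+2d+2$.
\end{itemize}
The third case occurs fewer than $h$ times. So Claims 2--4 give $\rho_i\le14\,\dep(H)+2d+38$ and $\sum\rho_i^2=O(t^2+m^2+hd^2)=O(d^2h^2)$.

The arrangement is proper because the disks $\Delta_i$ are disjoint. By (P2), the choice of $\psi$ and Lemma~\ref{central}, the segregation is $(\T-Z-Z')$-central. Suppose that $H$ can be drawn in $\Sigma$, and let $v$ be $d$-free in $\T-Z-Z'$. Then $v$ is $d$-free in $\T-Z$, so it lies in some $X_i$ and is the head of a spider in $S_i-Z'$. Hence $b_i\ge0$, and $v$ is in the interior of the new vortex. By Claim 4, the second outcome holds with the set $Z\cup Z'$.

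Finally, if $\Sigma$ had Euler genus greater than $2m$, then we could draw each edge of $H$ over its own handle, with all vertices incident with one region. This would contradict Claim 4. \qed

\section{Optimality of the bounds}\label{s7}

We prove Theorem~\ref{lower} using the following graphs, which we call {\em boards}. Fix a decomposition of a surface $\Sigma$ into quadrilaterals, and declare some pairwise disjoint ones to be {\em holes}. Subdivide every other quadrilateral into an $n\times n$ array of squares. In a quadrilateral next to a hole, number the rows starting from the hole. In the first $k$ rows we may insert a {\em crossing}, by adding both diagonals of a square, or a {\em head}, by contracting $d$ consecutive vertices of a row. Insertions are repeated periodically along the rows, and different insertions use disjoint sets of columns. Finally, replace each vertex other than a head by a cycle of vertices of degree three. We take $n$ large, and {\em bounded} means bounded independently of $n$.

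Deleting a bounded set from a board $G$ leaves all but boundedly many vertices in one component, the one that contains the intact rows and columns. So $G$ has a tangle $\T$ of any prescribed order such that $A$ has bounded size for all $(A,B)\in\T$. We take this order large compared with $\theta,\xi,\rho,d$. A head is $d$-free in $\T-Z$ if $Z$ misses it and its $d$ columns.

Suppose that $G$ has heads and no $H$-subdivision, and that the conclusion of Theorem~\ref{old} holds. The first outcome fails, so the second holds, with a set $Z$ and a surface $\Sigma'$. We regard members with at most three nodes as cells. Let $U$ consist of $Z$ and the vertices of the vortices. Take bags from Lemma~\ref{bags}, and call a vertex of a vortex {\em marked} if it is a node or lies in two bags. By centrality, the interior of a cell and the unmarked part of a bag have bounded size. Call a connected subgraph {\em long} if it has more vertices than this bound.

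Let $\Gamma^+$ be the skeleton together with a new vertex adjacent to all nodes of vortices. By adding handles between the vortices, we see that its Euler genus exceeds that of $\Sigma'$ by at most $2\kappa$. Recall that Euler genus is additive over blocks. The next lemma uses ideas of Joret and Wood \cite{jw} and of Thilikos and Wiederrecht \cite{tw2}.

\begin{lemma}\label{board}
The following hold.
\begin{enumerate}
\item A simple minor of $G-U$ with long branch sets can be drawn in $\Sigma'$.
\item A minor of $G$ whose branch sets are long and meet $U$ has a bounded set of vertices whose deletion leaves tree-width at most $6\rho+2$.
\item All but boundedly many vertices of $U$ are at bounded distance from the holes.
\item Any fixed graph that can be drawn in $\Sigma$ can be drawn in $\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every branch set contains a node, and restricting the branch sets to their nodes gives a minor of the skeleton.

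(2) Discard the branch sets that meet $Z$. Each remaining branch set $B$ has a marked vertex. So every component of the subgraph of the skeleton induced by the nodes in $B$ contains a node of a vortex. Contract these components onto the nodes of vortices that they contain, delete all other nodes not in vortices, and join consecutive nodes of each vortex. Call the result $\Gamma^*$.

Let $B^*$ be the set of nodes whose bags contain a marked vertex of $B$. A path between marked vertices with no marked internal vertex lies in one bag or in the cells. It follows that $B^*$ is connected in $\Gamma^*$, and so is $B_1^*\cup B_2^*$ for adjacent branch sets $B_1,B_2$. Each vertex lies in at most $2\rho+1$ of the sets $B^*$.

As for $\Gamma^+$, adding a universal vertex to $\Gamma^*$ gives Euler genus at most $g+2\kappa$. So $\Gamma^*$ has at most $g+2\kappa$ disjoint $K_4$-minors. By the Erd\H os--P\'osa property \cite[V]{rs}, there is a bounded set $W$ such that $\Gamma^*-W$ has tree-width at most two. Discard the branch sets with $B^*\cap W\ne\emptyset$. The others inherit a tree-decomposition with bags of size at most $3(2\rho+1)$.

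(3) Choose $n$ suitably divisible, and group the vertices into long square blocks of bounded size. Away from the holes, they form a minor that is a coarser subdivision of the same quadrilaterals. By \cite{dfht}, if $\ell^4$ vertices of a square grid are specified outside its $\ell$ outermost layers, then it has an $\ell\times\ell$ grid minor with a specified vertex in every branch set. By (2), for some bounded $\ell$ there is no such minor when the blocks meeting $U$ are specified. The central parts of boundedly many square subgrids cover all blocks except those at bounded distance from a hole or from a corner of a quadrilateral. This proves (3).

(4) We may assume that $\Sigma$ is not the sphere and, by subdividing edges, that the graph is simple. Delete the blocks near the holes and those that meet $U$. By (3), the representativity of the graph of the remaining blocks tends to infinity with $n$. A sufficiently representative drawing in $\Sigma$ has any fixed graph drawn in $\Sigma$ as a minor \cite[VII]{rs}. Now apply (1).
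\end{proof}

\noindent{\bf Proof of Theorem~\ref{lower}.}
(1) Suppose that $\dep(H)\ge k=6\rho+8$.

Assume first that $H$ can be drawn in $\Sigma$ and $\dep(H,\Sigma)\ge k$. Take a board on $\Sigma$ with one hole, no crossings, and heads in each of the first $k$ rows. Every head has a tether of length at most $k-1$ from a point in the hole, so $G$ has no $H$-subdivision. By Lemma~\ref{board}(4), outcome 2(b) holds. So all but boundedly many heads belong to $U$. Cutting the first $k$ rows into long segments gives unboundedly many disjoint $k\times k$ grid minors with all branch sets meeting $U$. This contradicts Lemma~\ref{board}(2).

Now assume that $\dep_0(H)\ge k$. Take a board on the sphere with one hole, heads in the first row, and crossings between every two consecutive rows among the first $k$. Then $\dep_0(G)\le k-1$, so $G$ has no $H$-subdivision. Run $k$ paths along these rows, and exchange them at crossings until every two have been adjacent. In this way we get unboundedly many disjoint $K_k$-minors with long branch sets. By Lemma~\ref{board}(1), at most $g$ of them have five branch sets disjoint from $U$. Since $K_{k-4}$ has tree-width $6\rho+3$, the others contradict Lemma~\ref{board}(2).

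\medskip
(2) Let $H$ be the disjoint union of a cubic expander and $K_{1,d}$, so that its tree-width is $\Omega(h)$. We need the following observation.

\smallskip
$(*)$ If $H$ has a diagram in the sphere in which every crossing has a tether of length at most $k$ to one of $s$ points, then $(k+1)^2s=\Omega(h^2)$.
\smallskip

Indeed, turning the crossings into vertices gives a planar graph of tree-width $\Omega(h)$. It has a $w\times w$ grid minor with $w=\Omega(h)$ \cite{rst}. Outside the $O(k+1)$ outermost layers, the branch sets that contain crossings tethered to one point lie in a subgrid of side $O(k+1)$. Hence $w^2\le h+O((k+1)^2s+(k+1)w)$, which gives $(*)$.

By $(*)$ we have $\dep_0(H)=\Omega(h)$, and so $\rho=\Omega(h)$ by (1). By the separator theorem for surfaces \cite{ght}, $H$ has Euler genus $\gamma=\Omega(h)$. Take a board with heads and no crossings on a surface of Euler genus $\gamma-1$. Lemma~\ref{board}(4), applied to a triangulation, gives $g\ge\gamma-1$.

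For $\kappa$, let $s=\lfloor\varepsilon h^2\rfloor$. Take a board on the sphere that contains $s$ disjoint arrays of $5\times3$ quadrilaterals. In each array, let the quadrilaterals just above and below the central one $Q$ be holes. At both of these ends of $Q$, insert heads and crossings as in the second case of (1), with $k=5$. If $\varepsilon$ is small, then $G$ has no $H$-subdivision by $(*)$.

The rows of $Q$ extend to disjoint cycles around the upper hole. By Lemma~\ref{board}(3), the cycles of three consecutive rows near the middle of $Q$ avoid $U$. At each end of $Q$ there are unboundedly many disjoint $K_5$-minors with long branch sets. So by Lemma~\ref{board}(1), unboundedly many columns meet a vortex there. Hence there are paths in $G-Z$ along columns, from the top row of the three upwards and from the bottom row downwards, each ending at its first vertex in a vortex.

The three rows contract to a wheel with four spokes. Its left and right sides are joined by the middle cycle. Its top and bottom are joined through the two paths and the new vertex of $\Gamma^+$. Restricting to nodes as in Lemma~\ref{board}(1), we obtain $s$ nonplanar subgraphs of $\Gamma^+$ that share only the new vertex. By the last paragraph of Section~\ref{s6}, $\Sigma'$ has Euler genus at most $dh$. Thus $s\le dh+2\kappa$.

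\medskip
(3) Let $H$ consist of $r$ disjoint triangles, each with $d-2$ pendant edges at one vertex. Then $h=r(d+1)$, and $\mf(H,\Sigma)=1$ for all $\Sigma$, so the second outcome is impossible. Start with a board on the sphere with one hole and no insertions. Before replacing vertices by cycles, add $N$ new heads with $d$ labeled edges each, and attach these edges by a bijection to $dN$ fixed vertices of the first row. If $|Z|<N$, then $Z$ misses some head and its columns, and that head is $d$-free. It remains to find a bijection with no $H$-subdivision for some $N=\Omega(r\log r)$.

An $H$-subdivision contains $r$ disjoint cycles through heads. Suppose that they use $s$ heads, where $r\le s\le N$. Their subpaths outside the heads define a noncrossing matching $M_1$ on $2s$ of the $dN$ vertices, and the heads define a second matching $M_2$ on the same vertices. The union $M_1\cup M_2$ has $r$ cycles.

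There are at most $3^{dN}$ choices for $M_1$, and at most $d^{2N}$ choices for the edges used at the heads. For fixed $M_1$, induction on $s$ shows that the sum over all $M_2$ of $x$ to the power of the number of cycles is $x(x+2)\cdots(x+2s-2)$. Taking $x=r$, we see that there are at most $(3s)^sr^{-r}\le9^ss!\,r^{-r}$ choices for $M_2$. These data extend to $2^ss!\,(dN-2s)!$ bijections. Since $(s!)^2(dN-2s)!\le(dN)!$, the proportion of bijections that give an $H$-subdivision is at most $(18d^23^d)^Nr^{-r}$. This is less than one for some $N=\Omega(r\log r)$. \qed

\end{document}
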